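\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\defi}[1]{\emph{#1}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Universality for complex polynomials]{Universality for non reality and non connectivity of complex polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every affine variety over a number field has a dense open subset which is the moduli space of the complex polynomials in two variables of some oriented topological type. It follows that any number field is, up to complex conjugation, the smallest field of definition of a topological type. It also follows that a topological type can have any finite number of connected components, even if all homeomorphisms are required to preserve orientation.
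\end{abstract}

\maketitle

\section{Introduction}

For $f,g\in\Cc[x,y]$ we write $f\approx g$, and speak of \defi{topological equivalence}, when $g\circ\Phi=\Psi\circ f$ for some homeomorphisms $\Phi$ of $\Cc^2$ and $\Psi$ of $\Cc$. We write $f\approx_+g$ when both can be chosen to preserve orientation. We write $f\sim g$, and speak of \defi{algebraic equivalence}, when one can take $\Phi\in\Aut\Cc^2$ and $\Psi$ affine. The polynomial $\bar g$ is obtained by conjugating the coefficients of $g$. One always has $g\approx\bar g$, with a map $\Psi$ that reverses orientation.

L.~Rudolph asked whether every polynomial is topologically equivalent to a real one, and a negative answer is stated by A.~Bodin in \cite[Theorem A]{Bo}. Later M.~Escario \cite{Es} found two polynomials, conjugate over $\Qq(\sqrt3)$, that are not topologically equivalent. We show that any number field can be forced on the coefficients.

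\begin{theoremA}
Let $K\subset\Cc$ be a number field and let $K^c$ be its complex conjugate. There is $f\in K[x,y]$, with isolated singularities, such that a subfield $L\subset\Cc$ contains the coefficients of some $g\approx f$ if and only if $L\supset K$ or $L\supset K^c$.
\end{theoremA}

Nothing beyond number fields can be forced. Indeed, by \cite{BT} the polynomials with isolated singularities and with given degree, number of vanishing cycles and number of atypical values form a constructible set, and each of its connected components lies in one topological type. This set is invariant under $\Aut\Cc$, so each component contains a polynomial with algebraic coefficients. For algebraic sets see \cite{PR}.

Our proof does not use \cite{Bo}, and it should be said that the example proposed there for non reality is in fact equivalent to a real polynomial. For $k=(1+i\sqrt3)/2$ and $x=y/2+iu$ one has
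\[
xy(x-y)(y-1)(x-ky)=-i\,y(y-1)\Big(u^2+\frac{y^2}4\Big)\Big(u-\frac{\sqrt3}2y\Big).
\]

\section{}

The second question of \cite{Bo} is whether equivalent polynomials can be joined by a continuous family of equivalent polynomials. (Families always have bounded degree.) Theorem B of \cite{Bo} gives a counterexample of the form $f,\bar f$. The diffeomorphic, non-isotopic cuspidal curves of V.~Kharlamov and V.~Kulikov \cite{KK} are complex conjugate too. So these examples do not exclude that an oriented topological type is always connected, in which case a topological type would have at most two components. In fact every number of components occurs.

\begin{theoremB}
For every $N\ge1$ there are $f_1,\dots,f_N\in\Qq[x,y]$, with isolated singularities, such that:
\begin{enumerate}
\item $f_i\approx_+f_j$ for all $i,j$;
\item every $g\approx f_1$ is algebraically equivalent to exactly one $f_i$;
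\item for $i\ne j$, no continuous family of topologically equivalent polynomials joins $f_i$ to $f_j$.
\end{enumerate}
\end{theoremB}

Since $\Aut\Cc^2$ is path connected (Jung's theorem), this topological type has exactly $N$ components, and each of them is a single algebraic class.

\section{}

Both theorems are special cases of the following one, in which $V$ may be singular, reducible or disconnected.

\begin{theoremC}
Let $K\subset\Cc$ be a number field, $V\subset\Cc^n$ a non-empty algebraic set defined over $K$, and $Z$ a finite set of points of $V$ with algebraic coordinates. There exist a dense Zariski open set $V^\circ\subset V$ containing $Z$ and an algebraic family $(f_s)_{s\in V^\circ}$ of polynomials with isolated singularities, both defined over $K$, with the following properties.
\begin{enumerate}
\item $f_s\approx_+f_{s'}$ for all $s,s'\in V^\circ$.
\item If $g\approx_+f_s$, then $g\sim f_{s(g)}$ for a unique $s(g)\in V^\circ$. If $g\approx f_s$, then $g\approx_+f_s$ or $\bar g\approx_+f_s$.
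\item The field generated by the coefficients of $g$ contains $K$ and the coordinates of $s(g)$.
\item The map $g\mapsto s(g)$ is continuous on polynomials of bounded degree.
\end{enumerate}
\end{theoremC}

Thus $V^\circ$ is the space of all polynomials of one oriented topological type, modulo algebraic equivalence. We do not know for which $V$ one can take $V^\circ=V$, and we make no attempt to keep the degree small. Moduli spaces of polynomials with fixed behaviour at infinity are constructed in \cite{FB}.

As in \cite{Bo}, we choose the fiber $f_s^{-1}(0)$ so that its topology forces its algebraic shape. It consists of vertical lines and of graphs of polynomials. The positions of the lines carry out a computation of the equations of $V$, in the manner of Mn\"ev's universality theorem \cite{Mn}; see also \cite{Va}. A Belyi polynomial \cite{Be} makes the constants of this computation topologically rigid; for the use of such polynomials to detect Galois conjugation see for instance \cite{BCG}.

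It remains to make different components of $V$ topologically equivalent. For this we multiply the equations by a small constant. They then hold approximately on a connected open set meeting all the components, and the error can be absorbed by a modification which is smooth but not holomorphic. The idea of comparing components near a common degeneration goes back to M.~Manetti's work on surfaces \cite{Ma}.

\section{Configurations of points}

Fix equations $h_1,\dots,h_q\in K[s]$ of $V$, where $s=(s_1,\dots,s_n)$ and $n,q\ge1$. Enlarge $Z$ so that it meets every irreducible component of $V$. Let $K=\Qq(\alpha)$.

Given two lists of numbers with no common term, we say that the \defi{relation} $[a_1,\dots,a_d]\equiv[b_1,\dots,b_d]$ holds if $\prod(x-a_i)-\prod(x-b_i)$ is constant. This means that there is a polynomial $P$, the \defi{polynomial of the relation}, such that the $a_i$ are the roots of $P$ and the $b_i$ are the roots of $P-1$, with multiplicities. Relations are invariant under affine changes of $x$. Comparing coefficients gives two classical identities:
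\begin{equation}\label{eq:rel}
\begin{aligned}
{[a,b]}\equiv[0,w]&\iff w=a+b,\\
[1,a+b,w]\equiv[a,b,w']&\iff w=ab,\ w'=1+ab.
\end{aligned}
\end{equation}

Let $e$ be one more variable. A \defi{program} is a list of elements of $K[s,e]$, its \defi{entries}. It starts with
\[
0,\quad1,\quad\alpha+c_{n+1},\quad s_1+c_1,\ \dots,\ s_n+c_n,\quad e+c_0,
\]
where the $c_i$ are fixed generic rational numbers. It continues by steps of three kinds:
\begin{itemize}
\item append an element of $K$ (these entries and the first three are the \defi{given constants});
\item append the sum or the difference of two earlier entries;
\item append $ab$ and $1+ab$, where $a$, $b$ and $a+b$ are earlier entries.
\end{itemize}
Each step of the last two kinds comes with a relation \eqref{eq:rel}, which determines the new entries from the old ones. A program is \defi{separated} if its entries take distinct values at each point of $Z\times\{0\}$. The initial list is separated.

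\begin{lemma}\label{lem:prog}
Let $h\in K[s,e]$. Every separated program extends to a separated program with a new entry of the form $h+c$, $c\in K$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of the $h$ with this property. If $a$ is a non-zero entry, we may append a generic $c\in\Qq$ and then $a+c$. So $\mathcal A$ contains $K$, the $s_i$ and $e$.

Let $a,b$ be different non-zero entries. For $c,d\in\Qq$ put $a'=a+c$, $b'=b+d$, and append
\begin{gather*}
c,\quad d,\quad a',\quad b',\quad a'+b',\quad a'+d,\quad b'+c,\quad a'b',\quad 1+a'b',\\
a'd,\quad 1+a'd,\quad b'c,\quad 1+b'c,\quad a'd+b'c,\quad a'b'-(a'd+b'c)=ab-cd.
\end{gather*}
At each point of $Z\times\{0\}$ these are distinct non-constant polynomials in $(c,d)$. So the program remains separated for generic $c,d$. We have obtained $a+b$ and $ab$ up to additive constants.

In particular $\mathcal A$ is closed under addition. Any $\lambda\in K$ is a sum of two constants that can be appended to the program, so $\mathcal A$ is a $K$-vector space. Finally, the identity $hh'=(h+c)(h'+c')-c'h-ch'-cc'$ shows that $\mathcal A$ is closed under multiplication.
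\end{proof}

The next lemma is Belyi's algorithm \cite{Be} with a control of sizes, as in S.~Mochizuki's construction of noncritical Belyi maps \cite{Mo}.

\begin{lemma}\label{lem:belyi}
Let $S$ be a finite set of algebraic numbers, all of whose conjugates have modulus at most $R$, where $R>0$. There is a non-constant $\beta\in\Qq[x]$, with critical values in $\{0,1\}$, such that $S\subset\beta^{-1}\{0,1\}\subset\{|x|<6R\}$.
\end{lemma}

\begin{proof}
We may assume that $S$ is Galois invariant. Suppose that it has $d>0$ irrational elements, so that $d\ge2$. Let $p$ be the monic polynomial with these roots. The union of $p(S)$ and of the critical values of $p$ is Galois invariant, has fewer than $d$ irrational elements, and lies in the disc of radius $R'=(2R)^d$. For $|x|\ge6R$ we have $|p(x)|\ge(5R)^d\ge6R'$. By induction we may therefore assume that $S\subset\Qq$, and also that $\#S\ge2$.

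The affine map sending $\min S,\max S$ to $0,1$ sends $\{|x|\ge6R\}$ into $\{|x|\ge2\}$. If now $a/(a+b)\in S$ with positive integers $a,b$, apply
\[
p(x)=\frac{(a+b)^{a+b}}{a^ab^b}\,x^a(1-x)^b.
\]
Its critical values lie in $\{0,1\}$, it maps $S$ onto a smaller subset of $\Qq\cap[0,1]$ containing $0$ and $1$, and it maps $\{|x|\ge2\}$ into itself. Repeat until $S=\{0,1\}$, and let $\beta$ be the composite of all the maps used.
\end{proof}

We now build the configuration in four steps.

\smallskip
\emph{Step 1: the program.} For each of the entries $a=\alpha+c_{n+1}$ and $a=s_i+c_i$, append a generic $c\in\Qq$ and $a+c$. By Lemma~\ref{lem:prog}, produce entries equal to $eh_1,\dots,eh_q$ up to constants. Add a generic constant to each of them to obtain the \defi{outputs}
\[
o_k=eh_k+b_k,\qquad b_k\in K,\quad k=1,\dots,q.
\]
Each output occurs in a single relation, of the form $[a,c]\equiv[0,o_k]$. Next append a positive $c\in\Qq$ such that no number $2^lc$, $l\ge0$, is the value of an earlier entry on $Z\times\{0\}$.

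Let $\Sigma$ consist of the given constants, of $e+c_0$ and of the outputs. At $e=0$ these entries are elements of $K$. Choose $R$ such that all their conjugates have modulus at most $R-1$. Append $2c,4c,\dots,M=2^lc$, with $l$ so large that on $Z\times\{0\}$ all other entries are at distance more than $6R$ from $M$. Then $M>12R$, since $M/2$ is an entry.

\smallskip
\emph{Step 2: the small constant.} The set of $s$ for which the entries are distinct at $(s,0)$ is Zariski open, hence connected. So there is a bounded connected open set $W\subset\Cc^n$ containing $Z$ such that the entries are distinct on $\overline W\times\{0\}$. Choose $0<\delta<1$ such that the discs $\Delta_k=\{|x-b_k|\le\delta\}$ are disjoint, and no entry other than $o_k$ takes a value in $\Delta_k$ on $\overline W\times\{0\}$. Let $\chi_k$ be a smooth function supported in the interior of $\Delta_k$ and equal to $1$ on $\Delta_k'=\{|x-b_k|\le\delta/2\}$.

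We now give $e$ a rational value $\epsilon\in(0,1)$. We take it so small that the above statements on the values of the entries on $Z$ and $\overline W$ remain true, and that on $\overline W$
\[
|\epsilon h_k|<\delta/4,\qquad |\epsilon h_k|\cdot\sup|d\chi_k|<1.
\]

\smallskip
\emph{Step 3: a translated copy of $\Sigma$.} Each $\sigma\in\Sigma$ has a constant value $\sigma^*\in K$ on $V$. For $\sigma\ne0$ we add the constant point $M+\sigma^*$ and the relation
\begin{equation}\label{eq:transfer}
[0,M+\sigma^*]\equiv[\sigma,M].
\end{equation}
It holds identically in $s$ unless $\sigma=o_k$, in which case it holds exactly where $h_k(s)=0$. Let $P_1,\dots,P_{J-1}$ be the polynomials of all the relations introduced so far. For the relation \eqref{eq:transfer} with $\sigma=o_k$, we compute the polynomial with $b_k$ in place of $o_k$ and call it $P_{j(k)}$. It does not depend on $s$.

\smallskip
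\emph{Step 4: the Belyi polynomial.} At each point of $Z$ the $P_j$ are distinct, because each relation involves a new point. Choose rational numbers $\rho$ and $\eta>0$ such that $\rho,\rho\pm\eta$ lie in $\{|x-M|\le R\}$ and differ from the $M+\sigma^*$, and such that the $P_j(\rho)$ are distinct at each point of $Z$. By Lemma~\ref{lem:belyi} there is $\beta\in\Qq[x]$, with critical values in $\{0,1\}$, such that
\[
\{M+\sigma^*:\sigma\in\Sigma\}\cup\{\rho,\rho\pm\eta\}\subset\beta^{-1}\{0,1\}\subset\{|x-M|<6R\}.
\]
Call the points of $\beta^{-1}\{0,1\}$ the \defi{vertices}. Add those which are not yet present, together with the relation whose polynomial is $P_J=\beta$. Finally take $(x-\rho)/\eta$ as the new coordinate $x$, keeping the same notation for all objects.

\smallskip
We have obtained finitely many points $t_i(s)$, polynomial in $s$, with $\prod(x-t_i)\in K[s][x]$, and $J$ relations between them. Let $\Omega\subset\Cc^n$ be the Zariski open set where the $t_i$ are distinct. The coefficients of the $P_j$ are rational functions over $K$, regular on $\Omega$ and on $\overline W$. The construction gives the following properties.

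\begin{enumerate}
\item[(P1)] $Z\subset\Omega$. For $s\in V\cap\Omega$ all the relations hold, and their polynomials are the $P_j$.
\item[(P2)] The numbers $0,1,-1$ are vertices and occur only in the last relation. At each point of $Z$ the numbers $P_1(0),\dots,P_J(0)$ are distinct.
\item[(P3)] For each $a\in\{\alpha,s_1,\dots,s_n\}$ there is $j<J$ such that the sum of the roots of $P_j$ is $\lambda a+\lambda'$, with constants $\lambda\in\Qq^*$, $\lambda'\in\Qq$.
\item[(P4)] The discs $\Delta_k$ lie in $\{|x|>2\}$. For $s\in\overline W$ the only $t_i(s)$ in $\Delta_k$ is $o_k(s)$, which is interior to $\Delta_k'$. No $P_j$ vanishes on $\Delta_k$. Exactly two of the $P_j$ take the value $1$ on $\Delta_k$, each at one simple point: $P_{j(k)}$ at $b_k$, and another one at $o_k(s)$. The map
\[
\psi_{k,s}(x)=x-(o_k(s)-b_k)\chi_k(x)
\]
is a diffeomorphism of $\Cc$, equal to the identity outside $\Delta_k$ and to a translation on $\Delta_k'$. It sends $o_k(s)$ to $b_k$.
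\end{enumerate}

\begin{lemma}\label{lem:sol}
Suppose that distinct numbers $t_i'$ satisfy the $J$ relations, and that $t_i'=t_i$ whenever $t_i$ is a vertex. Then there is $s\in V\cap\Omega$ such that $t_i'=t_i(s)$ for all $i$.
\end{lemma}

\begin{proof}
Return to the coordinate of Steps 1 to 3, and denote by $a'$ the number that corresponds to an entry $a$. By \eqref{eq:transfer} we have $\sigma'-0'=\sigma^*$ for all $\sigma\in\Sigma$. Define $s$ by $(s_i+c_i)'-0'=s_i+c_i$. By \eqref{eq:rel} and induction along the program, $a'-0'=a(s,\epsilon)$ for every entry $a$. Taking $a=M$, which is a vertex, gives $0'=0$. Taking $a=o_k$ gives $\epsilon h_k(s)=0$.
\end{proof}

\section{The polynomials}

Put $u_1=1$. For $j\ge2$, $u_j$ will be a product of positive powers of $1-x$ and $1+x$. Define
\[
r_0=0,\qquad r_{2j-1}=u_j,\qquad r_{2j}=u_jP_j\qquad(1\le j\le J).
\]
We say that $r_{2j-1}$ and $r_{2j}$ have \defi{level} $j$. With $\theta=(1-x)^m(1+x)^{m'}$, our polynomials are
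\[
f_s(x,y)=\prod_i\big(x-t_i(s)\big)\prod_{l=0}^{2J}\big(y-\theta(x)r_l(x)\big).
\]
The exponents must be chosen so as to exclude accidental coincidences. We use the following fact, where $\mathrm h$ is the logarithmic Weil height.

\begin{lemma}\label{lem:height}
Let $\zeta_\kappa$ be non-zero algebraic numbers of bounded degree, indexed by an infinite set of positive integers, with $\mathrm h(\zeta_\kappa^\kappa)=O(\log\kappa)$. Then along a subsequence $\zeta_\kappa$ is a fixed root of unity.
\end{lemma}

\begin{proof}
We have $\mathrm h(\zeta_\kappa)\to0$. By Northcott's theorem the $\zeta_\kappa$ form a finite set, and by Kronecker's theorem its elements of height zero are roots of unity \cite{BG}.
\end{proof}

Call $s\in\Omega$ \defi{regular} if the following conditions hold.
\begin{enumerate}
\item[(R1)] The $P_j(0)$ are distinct. At each $t_i(s)\ne0$, any two polynomials $r_l,r_{l'}$ of different levels satisfy
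\[
\ord(r_l-r_{l'})=\min(\ord r_l,\ord r_{l'}).
\]
\item[(R2)] Away from the lines $x=t_i(s)$, the union of the graphs of the $r_l$ has only ordinary double points.
\end{enumerate}
By (P4) there is $\Lambda\ge1$ such that $\Lambda^{-1}\le|P_j|\le\Lambda$ on the discs $\Delta_k$, for all $j$ and all $s\in\overline W$.

\begin{lemma}\label{lem:reg}
The $u_j$ can be chosen so that $\deg r_1<\dots<\deg r_{2J}$, all points of $Z$ are regular, and $|u_j|>\Lambda^2|u_{j-1}|$ on the discs $\Delta_k$.
\end{lemma}

\begin{proof}
Suppose that the levels below $j$ have been chosen. Let $\Xi\subset\Cc$ be the finite set formed, for all $z\in Z$, by the $t_i(z)$ and by the abscissas of the points where two earlier graphs meet. The equalities $|1-x|=|1+x|=1$ hold only at $x=0$. So there are positive integers $a\ne b$ such that $\varphi=(1-x)^a(1+x)^b$ satisfies $|\varphi|\ne1$ on $\Xi\setminus\{0\}$. We take $u_j=\varphi^\kappa$ with $\kappa$ large.

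The conditions on the degrees and on the discs are then satisfied. Fix $z\in Z$. At $\pm1$ the orders of the two new polynomials tend to infinity with $\kappa$. At the other points of $\Xi\setminus\{0\}$ their first non-zero Taylor coefficients tend to $0$ or to $\infty$. This gives (R1), and it shows that the new graphs avoid the old double points. Away from the $t_i(z)$ the two new graphs meet neither each other nor the graph of $r_0$.

It remains to exclude tangencies. Suppose that for infinitely many $\kappa$ the graph of $\varphi^\kappa Q$, where $Q=1$ or $Q=P_j$, is tangent to the graph of an earlier $r_l\ne0$ over a point $x_\kappa$ different from the $t_i(z)$. Put $T=r_l/Q$. At $x_\kappa$ we have
\[
\varphi^\kappa=T,\qquad\kappa\,\varphi'/\varphi=T'/T.
\]
By the second equation $x_\kappa$ has bounded degree and height $O(\log\kappa)$. By the first one and Lemma~\ref{lem:height}, along a subsequence $\varphi(x_\kappa)$ is a fixed root of unity, and then $x_\kappa$ is a fixed point $x_0$. The second equation now gives $\varphi'(x_0)=0$. But the only critical point of $\varphi$ other than $\pm1$ is its maximum on $[-1,1]$, where $\varphi>\varphi(0)=1$ because $a\ne b$. This is a contradiction.
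\end{proof}

Fix such $u_j$. The degrees of the $r_l-r_{l'}$ and the orders of the $r_l$ at the $t_i(s)$ do not depend on $s\in\Omega$. Two graphs of the same level meet each other, and meet the graph of $r_0$, only over the $t_i(s)$ and the $b_k$, with fixed multiplicities. At a regular $s$, the graphs that meet over $x=0$ do not depend on $s$. It follows that regularity is an open condition. Being constructible, it is Zariski open. It also follows that along the regular part of $V$ the curve $f_s^{-1}(0)$ is \defi{equisingular}: its singular points move without colliding, and its branches, which are smooth, keep their intersection numbers.

\begin{lemma}\label{lem:morse}
There is $m'\ge1$ such that, for all large $m$ and all $z\in Z$, the critical points of $f_z$ outside $f_z^{-1}(0)$ are non-degenerate and have distinct values.
\end{lemma}

\begin{proof}
Outside the lines $x=\pm1$ we use the coordinates $x$ and $w=y/\theta(x)$. Put $\nu=2J+1$. Then
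\[
f_z=\theta^\nu H,\qquad H=G\cdot\prod_i(x-t_i),\qquad G=\prod_l(w-r_l).
\]
Let $d_l=\deg r_l$. As $x\to\infty$, the critical points of $G(x,\cdot)$ are asymptotic to $\frac l{l+1}r_l(x)$, for $1\le l\le2J$. The corresponding critical values have order $|x|^{(l+1)d_l+d_{l+1}+\dots+d_{2J}}$, and these exponents increase strictly with $l$. Hence:
\begin{equation}\label{eq:vert}
\text{for all but finitely many $x$, $G(x,\cdot)$ has $2J$ distinct critical values.}
\end{equation}

The curve $\Pi=\{\partial_wG=0\}$ is finite over the $x$-line, and $H$ vanishes on none of its components. Measure orders of vanishing along a branch of $\Pi$ over $x_0\in\Cc$ so that $x-x_0$ has order $1$. Choose $m'$ such that $\nu m'$ exceeds the order of $H$ along every such branch, for every $z\in Z$. Write
\[
f_z=(1-x)^\mu E,\qquad\mu=\nu m,\qquad E=(1+x)^{\nu m'}H.
\]
The critical points outside the zero fiber are the points of $\Pi\setminus\{H=0\}$ at which the function $T=(1-x)\,\partial_xE/E$ equals $\mu$. For large $m$ they avoid the components on which $T$ is constant, the finite set where $\partial_w^2G=0$, and the critical points of $T$ on the other components. So they are non-degenerate. They have bounded degree and height $O(\log m)$.

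Suppose that for infinitely many $m$ two such points $p=(x,w)$ and $p'=(x',w')$, $p\ne p'$, have the same value. Then
\[
\Big(\frac{1-x'}{1-x}\Big)^\mu=\frac{E(p)}{E(p')}.
\]
By Lemma~\ref{lem:height}, along a subsequence there are fixed roots of unity $\zeta$ and $\zeta'=\zeta^\mu$ such that
\[
1-x'=\zeta(1-x),\qquad E(p)=\zeta'E(p').
\]
Since $T(p)=\mu$, these pairs $(p,p')$ are infinitely many. So both identities hold on an irreducible closed curve in $\Pi\times\Pi$ that is not contained in the diagonal. This curve is finite over the $x$-line, so it has a branch over $x=-1$. Along this branch $E(p)$ has order at least $\nu m'$. If $\zeta\ne1$, then $x'\ne-1$ there, and $E(p')$ has order less than $\nu m'$, which is impossible. So $\zeta=\zeta'=1$. Then $x=x'$ and $G(p)=G(p')$ along the curve, contrary to \eqref{eq:vert}.
\end{proof}

\section{Topological equivalence}

For $s\in\overline W$, define a smooth function $\tilde f_s:\Cc^2\to\Cc$ by the same formula as $f_s$, with each $P_{j(k)}$ replaced by $P_{j(k)}\circ\psi_{k,s}$. If $s\in V$ then $\tilde f_s=f_s$. In general $\tilde f_s$ is holomorphic in $y$, and it is holomorphic in both variables except over the closed annuli $A_k$ between $\partial\Delta_k'$ and $\partial\Delta_k$.

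By Lemma~\ref{lem:reg}, graphs of different levels do not meet over $\Delta_k$. By (P4), the zero fiber of $\tilde f_s$ over $\Delta_k$ therefore consists of the line $x=o_k(s)$ and of graphs which are disjoint, except for two transverse crossings on this line. This holds whether or not $s\in V$. Hence \emph{the zero fiber of $\tilde f_s$ is equisingular along the whole regular part of $W$.}

For large $m$ and all $s\in\overline W$, the function $\tilde f_s$ is a submersion over the annuli. To see this, write $\tilde f_s=(1-x)^\mu\tilde E$ in the coordinates $(x,w)$, as in the previous proof. The claim is clear where $\partial_w\tilde E\ne0$. The points with $\partial_w\tilde E=0$, $x\in A_k$ and $s\in\overline W$ form a compact set on which $\tilde E\ne0$, because the graphs are disjoint over $A_k$. On this set the real differential of $\log\tilde f_s$ in the variable $x$ is $\mu\,dx/(x-1)$ plus a term bounded independently of $m$. So it is invertible for large $m$.

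We fix $m>m'$ so large that this property and Lemma~\ref{lem:morse} hold. Let $V^\circ$ be the set of regular $s\in V$ for which the critical points of $f_s$ outside $f_s^{-1}(0)$ are non-degenerate and have distinct values. It contains $Z$, and it is constructible and invariant under $\Aut(\Cc/K)$. For $s\in V^\circ$ the polynomial $f_s$ has isolated singularities.

\begin{lemma}\label{lem:iso}
Let $s(\tau)$, $\tau\in[0,1]$, be a smooth path of regular points, contained either in $V$ or in $W$. Put $F_\tau=f_{s(\tau)}$ in the first case and $F_\tau=\tilde f_{s(\tau)}$ in the second.
\begin{enumerate}
\item The set of $(\tau,p)$ such that $p$ is a critical point of $F_\tau$ and $F_\tau(p)\ne0$ is compact.
\item If $s(0),s(1)\in V^\circ$, then $f_{s(0)}\approx_+f_{s(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\deg\theta r_{2J}$. Compactify $\Cc^2$ to $\Pp^1\times\Pp^1$ and blow up $d$ times over $(\infty,\infty)$. We do this so that the divisor at infinity $D_\infty$ is a chain formed by $\{y=\infty\}$ and by curves $E_d,\dots,E_0$, where $y/x^j$ is a coordinate on $E_j$. The function $F_\tau$ has a pole along each of these curves. The vertical lines meet $\{y=\infty\}$ transversally, and $\{y=0\}$ meets $E_0$ transversally. A graph of degree $j$ meets $E_j$ transversally, at the point given by its leading coefficient. Since the degrees are distinct, all these points are distinct smooth points of $D_\infty$.

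Near the singular points of the zero fiber $F_\tau$ is holomorphic. By equisingularity we can resolve these points by blow-ups that depend smoothly on $\tau$. We obtain a compact manifold $Y$, fibered over $[0,1]$, and a divisor $D$, the union of $D_\infty$ and of the total transform of the zero fiber. Near each point of $D$, after absorbing a unit into $z_1$, we have smooth coordinates $(\tau,z_1,z_2)$ with $z_1,z_2\in\Cc$ in which
\begin{equation}\label{eq:chart}
F=z_1^az_2^b,\qquad a\ne0.
\end{equation}
Here $D=\{z_1=0\}$ if $b=0$, and $D=\{z_1z_2=0\}$ otherwise. So $F_\tau$ has no critical point in a neighbourhood of $D$, apart from points of $D$. This proves (1).

We turn to (2). The compact set in (1) lies in the region where $F_\tau$ is holomorphic. Choose a smooth function $\omega(\tau,p)$ with compact support in $\{F\ne0\}$, equal to $1$ near this set. Replace $F$ by $F+\tau(1-\tau)\omega Q$, where $Q$ is a small polynomial of degree at most $3$. The zero fiber does not change. The other critical points remain in the region where $\omega=1$ and the function is holomorphic.

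Polynomials of degree at most $3$ realize arbitrary $2$-jets at one point and arbitrary $1$-jets at two points. Having a degenerate critical point imposes six real conditions on the five variables $(\tau,p)$. Having two critical points with the same value imposes ten real conditions on the nine variables $(\tau,p,p')$. By Sard's theorem, for a suitable $Q$ neither happens for $0<\tau<1$, and by hypothesis neither happens for $\tau=0,1$. The non-zero critical values are then distinct smooth functions $v_i(\tau)$.

Choose a smooth vector field $\xi(\tau,\cdot)$ with compact support in $\Cc^*$, equal to the constant $v_i'(\tau)$ near $v_i(\tau)$. We seek a vector field on $Y\setminus D_\infty$ along which
\[
\dot\tau=1,\qquad\dot F=\xi(\tau,F).
\]
Such a field exists locally wherever $F_\tau$ is a submersion. Near a critical point outside $D$, the Morse lemma with parameter gives coordinates in which $F=v_i(\tau)+z_1^2+z_2^2$, and we take $\partial_\tau$. In a chart \eqref{eq:chart} we take
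\[
\dot\tau=1,\qquad\dot z_1=\frac{\xi(\tau,F)}{aF}\,z_1,\qquad\dot z_2=0.
\]
The coefficient $\xi(\tau,F)/F$ is bounded, and it is smooth outside $D_\infty$.

Glue these fields by a partition of unity on the compact manifold $Y$. Near $D$ the result is a combination, with bounded coefficients, of smooth fields tangent to all the components of $D$. By Gronwall's inequality no trajectory reaches $D_\infty$ in finite time. The flow preserves the exceptional curves, so it descends to an isotopy $\Phi_\tau$ of $\Cc^2$. If $\Psi_\tau$ is the flow of $\xi$, then $F_\tau\circ\Phi_\tau=\Psi_\tau\circ F_0$.
\end{proof}

\begin{proof}[Proof of Theorem C\,(1)]
By Lemma~\ref{lem:iso}\,(1), a smooth arc in $V$ that starts in $V^\circ$ stays in $V^\circ$ for some time. By the curve selection lemma the constructible set $V^\circ$ is open in $V$, hence Zariski open. It is dense because it contains $Z$.

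The intersection of $V^\circ$ with an irreducible component of $V$ is connected and meets $Z$. So every point of $V^\circ$ is joined to a point of $Z$ by a path in $V^\circ$, which we can parametrize smoothly. The regular part of $W$ is the complement of a proper algebraic subset in a connected open set. So any two points of $Z$ are joined by a smooth path of regular points in $W$. We conclude by Lemma~\ref{lem:iso}\,(2).
\end{proof}

\section{Algebraic equivalence}

We use three classical results.
\begin{itemize}
\item A homeomorphism of $\Cc^2$ that carries one algebraic curve onto another preserves irreducible components, smoothness of branches and local intersection numbers of branches; see \cite{Wa}.
\item A smooth curve in $\Cc^2$ isomorphic to $\Cc$ is mapped onto a line by a polynomial automorphism \cite{AM,Su}.
\item An automorphism of the free group of rank two that acts trivially on the abelianization is inner (Nielsen, see \cite[Chapter I]{LS}).
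\end{itemize}

\begin{lemma}\label{lem:rigid}
Let $z\in V^\circ$ and suppose that $g\circ\Phi=\Psi\circ f_z$, where $\Phi,\Psi$ are homeomorphisms and $\Psi$ preserves orientation. Then $g\sim f_s$ for some $s\in V^\circ$.
\end{lemma}

\begin{proof}
We may assume that $\Psi(0)=0$. Consider a small meridian of a fiber of $f_z$ at a general point. Its image under $\Phi$ is homotopic to a meridian of the corresponding fiber of $g$, or to its inverse. Along this image, $g$ winds exactly once, positively, around the value of the fiber. Hence all fibers of $g$ are reduced, and $\Phi$ preserves the orientation of meridians.

The components of $g^{-1}(0)$ are smooth and homeomorphic to $\Cc$, so they are isomorphic to $\Cc$. After an automorphism, the image of the line $x=1$ is a vertical line. The images of the other vertical lines are disjoint from it, so $x$ is constant on each of them. Let $x=t_i'$ be the image of $x=t_i(z)$. We normalize $x$ so that the lines $x=\pm1$ are preserved.

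The image of a graph meets $x=1$ once, transversally. So $x$ has degree one on it, and it is again the graph of a polynomial. Subtracting from $y$ a polynomial in $x$, we arrange that $y=0$ is preserved. The intersection numbers among the graphs of index $0$, $2j-1$ and $2j$ show that the images of the last two are
\[
y=\lambda_j\theta u_j\qquad\text{and}\qquad y=\lambda_j\theta u_jP_j^*.
\]
Here $\lambda_j\in\Cc^*$, and the roots of $P_j^*$ and of $P_j^*-1$ are the $t_i'$ prescribed by the $j$-th relation. So the $t_i'$ satisfy all the relations. The polynomial $\beta^*=P_J^*$ has the same multiplicities over $0$ and $1$ as $\beta$. By the Riemann--Hurwitz formula it has no other critical value.

We claim that $t_i'=t_i$ for all vertices. Let $U$ be the complement of the four curves $x=\pm1$, $y=0$, $y=\theta u_J$. The map $(x,y/\theta u_J)$ identifies $U$ with $(\Cc\setminus\{\pm1\})\times(\Cc\setminus\{0,1\})$. The map $(x,y/\lambda_J\theta u_J)$ does the same for $\Phi(U)$. In the fundamental group of this product, the second factor is normally generated by the meridians of the two graphs, and the first factor is the centralizer of the second. So $\Phi$ preserves both factors. It induces an automorphism of the quotient $\pi_1(\Cc\setminus\{0,1\})$ which fixes the homology classes of the two meridians. By Nielsen's theorem this automorphism is inner.

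The restriction of $\Phi$ to the graph of $\theta u_J\beta$ is a homeomorphism $\phi$ of the $x$-line with $\phi(t_i)=t_i'$. By what precedes, the two maps
\[
\beta,\ \beta^*\circ\phi:\ \Cc\setminus\beta^{-1}\{0,1\}\longrightarrow\Cc\setminus\{0,1\}
\]
induce conjugate homomorphisms of fundamental groups. Their target is aspherical, so they are homotopic. Lift the homotopy through the covering $\beta^*$. We obtain a map $\ell$, homotopic to $\phi$ as a map between the punctured lines, with $\beta^*\circ\ell=\beta$. It is a holomorphic covering and a homotopy equivalence, hence an isomorphism. It is bounded near the vertices, so it extends to an affine map of $\Cc$. Since $\ell$ and $\phi$ act in the same way on homology, they agree on the vertices. In particular $\ell$ fixes $1$ and $-1$. So $\ell$ is the identity, and the claim follows.

By Lemma~\ref{lem:sol} we have $t_i'=t_i(s)$ for some $s\in V\cap\Omega$, so $P_j^*$ is the polynomial $P_j$ at $s$. The graphs of the $\theta u_j$ have a common point on the line $x=0$, and this line is preserved. So all the $\lambda_j$ are equal, and we may rescale $y$ to make them equal to $1$. Then $g$ is a constant multiple of $f_s$.

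Conditions (R1) and (R2) concern only intersection numbers in the zero fiber, so $s$ is regular. Every other fiber of $g$ is reduced and has at most one singular point, which is a node. Hence $s\in V^\circ$.
\end{proof}

Let $g\approx f_z$. If $\Psi$ reverses orientation, composing $\Phi$ and $\Psi$ with complex conjugation shows that Lemma~\ref{lem:rigid} applies to $\bar g$. Algebraic equivalences preserve orientation. Together with part (1), this proves Theorem C\,(2) except for the uniqueness of $s(g)$, which we establish next.

\section{Non reality}

Let $g\sim f_s$ with $s\in V^\circ$. Exactly one fiber of $g$ contains more than one critical point; we call it the \defi{special fiber}. By its \defi{combinatorics} we mean its components, its singular points, and the local intersection numbers of the components at these points. By Theorem C\,(1) the combinatorics does not depend on $g$, up to isomorphism.

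\begin{lemma}\label{lem:label}
Every automorphism of the combinatorics of $f_s^{-1}(0)$ fixes each graph and each of the lines $x=1$, $x=-1$.
\end{lemma}

\begin{proof}
All the graphs pass through $(\pm1,0)$. So the vertical lines are exactly the components that are disjoint from some other component. The total intersection number of the graphs of index $l<l'$ is $\deg\theta+\deg r_{l'}$. Hence each graph of index $l\ge2$ is fixed. The graph of index $3$ meets the graph of index $0$ in two points, and the graph of index $1$ in at least three points, namely over $0,\pm1$. So these two graphs are fixed as well. They meet each other only on $x=1$ and $x=-1$, with intersection numbers $m\ne m'$.
\end{proof}

So the corresponding components of the special fiber of $g$ carry intrinsic labels. There is a unique polynomial $X_g$ such that $X_g-1$ and $X_g+1$ are reduced equations of the components labelled $x=1$ and $x=-1$. For $j<J$, consider the intersection points of the components of index $0$ and $2j$ at which $X_g\ne\pm1$. Let $w_j(g)$ be the sum of the values of $X_g$ at these points, counted with multiplicities.

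The numbers $w_j(g)$ are invariant under algebraic equivalence, and $w_j(f_s)$ is the sum of the roots of $P_j$. By (P3), \emph{each of $\alpha,s_1,\dots,s_n$ is a fixed affine function, with rational coefficients, of one of the $w_j(g)$.} In particular $s=s(g)$ is determined by $g$. This completes the proof of Theorem C\,(2).

\begin{proof}[Proof of Theorem C\,(3)]
Let $g\in L[x,y]$ and $\gamma\in\Aut(\Cc/L)$. Then $\gamma$ preserves the special fiber of $g$ and acts on its combinatorics. By Lemma~\ref{lem:label} it fixes the labelled components. So it fixes $X_g$ and all the $w_j(g)$. The fixed field of $\Aut(\Cc/L)$ is $L$, so $L$ contains $\alpha$ and the coordinates of $s(g)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem C to $V=\{0\}\subset\Cc$, regarded over $K$, and let $f=f_0\in K[x,y]$. If $g\in L[x,y]$ and $g\approx f$, then $g\approx_+f$ or $\bar g\approx_+f$. By part (3), $L\supset K$ in the first case and $L\supset K^c$ in the second. For the converse take $g=f$ or $g=\bar f$.
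\end{proof}

Any $K$ not contained in the real numbers answers Rudolph's question in the negative. A stronger example comes from the conic $V=\{s_1^2+s_2^2+1=0\}$ over $\Qq$. Here $V^\circ$ is connected and has no real point. So $f_s$ is joined to $\overline{f_s}=f_{\bar s}$ by a family of constant oriented topological type, and yet no real polynomial is topologically equivalent to $f_s$.

\section{Non connectivity}

\begin{proof}[Proof of Theorem C\,(4)]
Let $g_k\to g$ be polynomials of bounded degree, all in the oriented topological type of the $f_s$. It suffices to show that $w_j(g_k)\to w_j(g)$ along a subsequence.

All these polynomials have the same number of critical points and the same total Milnor number. For large $k$, the Milnor numbers of $g_k$ near a critical point of $g$ add up to the Milnor number of $g$ at this point. This accounts for all critical points of $g_k$. So there is exactly one of them near each critical point of $g$, and there are no others. In particular the special values $c_k$ of $g_k$ tend to the special value $c$ of $g$.

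Normalize the irreducible factors of $g_k-c_k$ to have norm one, and pass to a subsequence along which they converge. Each factor vanishes at a critical point of $g_k$. So its limit is a non-zero polynomial that vanishes somewhere, and is therefore not constant. The product of the limits is proportional to $g-c$, which has as many irreducible factors as $g_k-c_k$. So the limits are exactly the irreducible factors of $g-c$.

Two factors can meet only at critical points. By conservation of intersection numbers, passing to the limit is thus an isomorphism of combinatorics. By Lemma~\ref{lem:label} it respects the labels. Hence $\lambda_k(X_{g_k}-1)\to X_g-1$ for some constants $\lambda_k$. Evaluating at critical points of $g_k$ on $\{X_{g_k}=-1\}$ gives $\lambda_k\to1$. So $X_{g_k}\to X_g$, and therefore $w_j(g_k)\to w_j(g)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem C with $K=\Qq$ and $V=Z=\{1,\dots,N\}$. The polynomials $f_1,\dots,f_N$ have rational coefficients and satisfy (1). If $g\approx f_1$, then $g$ or $\bar g$ is algebraically equivalent to some $f_i$. Since $\bar f_i=f_i$, we have $g\sim f_i$ in both cases, and $i=s(g)$ is unique. This proves (2). Along a continuous family $(g_t)$ of such polynomials, $s(g_t)$ is continuous and takes values in a finite set. It is therefore constant, which proves (3).
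\end{proof}

\begin{thebibliography}{BCG}

\bibitem[AM]{AM} S.~S. Abhyankar and T.~T. Moh, \emph{Embeddings of the line in the plane}, J. Reine Angew. Math. 276 (1975), 148--166.

\bibitem[BCG]{BCG} I.~Bauer, F.~Catanese and F.~Grunewald, \emph{Chebycheff and Belyi polynomials, dessins d'enfants, Beauville surfaces and group theory}, Mediterr. J. Math. 3 (2006), 121--146.

\bibitem[Be]{Be} G.~V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 267--276.

\bibitem[Bo]{Bo} A.~Bodin, \emph{Non reality and non connectivity of complex polynomials}, arXiv:math/0210321.

\bibitem[BT]{BT} A.~Bodin and M.~Tib\u ar, \emph{Topological equivalence of complex polynomials}, arXiv:math/0309316.

\bibitem[BG]{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[Es]{Es} M.~Escario, \emph{Discriminant method for the homological monodromy of tame polynomials}, arXiv:math/0602297.

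\bibitem[FB]{FB} J.~Fern\'andez de Bobadilla, \emph{Moduli spaces of polynomials in two variables}, Mem. Amer. Math. Soc. 173 (2005).

\bibitem[KK]{KK} V.~Kharlamov and Vik.~S. Kulikov, \emph{Diffeomorphisms, isotopies, and braid monodromy factorizations of plane cuspidal curves}, arXiv:math/0104021.

\bibitem[LS]{LS} R.~Lyndon and P.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Ma]{Ma} M.~Manetti, \emph{On the moduli space of diffeomorphic algebraic surfaces}, Invent. Math. 143 (2001), 29--76.

\bibitem[Mn]{Mn} N.~E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem[Mo]{Mo} S.~Mochizuki, \emph{Noncritical Belyi maps}, Math. J. Okayama Univ. 46 (2004), 105--113.

\bibitem[PR]{PR} A.~Parusi\'nski and G.~Rond, \emph{Algebraic varieties are homeomorphic to varieties defined over number fields}, arXiv:1810.00808.

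\bibitem[Su]{Su} M.~Suzuki, \emph{Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\Cc^2$}, J. Math. Soc. Japan 26 (1974), 241--257.

\bibitem[Va]{Va} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\bibitem[Wa]{Wa} C.~T.~C. Wall, \emph{Singular points of plane curves}, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
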